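\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\sS}{{\mathsf S}}
\newcommand{\sQ}{{\mathsf Q}}
\newcommand{\ind}{{\mathbf 1}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}
\newcommand{\hang}{\lhd}

\begin{document}

\title{Continuum trees which fragment at their nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

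\begin{abstract}
Cutting a Lévy tree at its nodes produces a fragmentation process. We show
that Lévy trees are the first term of an infinite series of continuum random
trees with this property. The trees are indexed by an integer $a\geq1$ and a
Bernstein function $\chi$, and $a=1$ gives the Lévy trees. We construct them,
prove the fragmentation property and compute the dislocation measures. We then
prove that the series is complete in the self-similar case. If a continuum
tree, cut according to an arbitrary measure on its nodes and its skeleton,
breaks into independent rescaled copies of itself, then it is the tree with
$\chi(u)=u^\gamma$ for a unique integer $a$ and a unique $\gamma\in(0,1]$, and
the cutting measure is unique up to a constant.
\end{abstract}

\maketitle

\section{Introduction}

We study the continuum random trees which break, when cut at Poisson points,
into independent trees of the same kind. The first example is the Brownian
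tree cut along its skeleton, due to Aldous and Pitman \cite{AP}; see also
Abraham and Serlet \cite{AS}. Miermont \cite{Mie} found that the stable trees
behave in the same way if they are cut at their nodes. Abraham and Delmas
\cite{AD} extended this to Lévy trees with no Brownian part, and general Lévy
trees are treated in \cite{ADV,Voi}. All these examples are Lévy trees, which
leaves open the question of which trees fragment. We give an infinite series of
such trees, and we prove that in the self-similar case there are no others.

We first describe the objects and the results, and then the plan of the paper.

\subsection{Fragmentation of a tree}

Following Löhr, Voisin and Winter \cite{LVW}, we consider a rooted real tree
$T$ with two measures: a mass measure $\mu$ on its leaves and a cutting measure
$\nu$ on its skeleton. The measure $\nu$ may have atoms, in particular at the
nodes (the branch points). We ask that every arc be charged by $\nu$ and that
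some mass branch off every arc. Cuts fall at rate $\nu$, and the fragments at
time $\theta$ are the components which remain. The fragmentation property says
that, given their masses, the fragments are independent, and that a fragment of
mass $r$ is distributed as the tree with mass $r$. The masses then form a
fragmentation process in the sense of \cite{B06,AD}.

\subsection{The $(a,\chi)$-trees}

Let $a\geq1$ be an integer and $\chi$ an unbounded Bernstein function. We set
\[
\psi(u)=\int_0^u\chi(v)^a\,dv .
\]
In Section~\ref{sec:tree} we grow a tree by grafting line segments, $a$ at a
time, at points chosen according to the current cutting measure. On each
segment, the cutting measure is given by a subordinator built from $\chi$.
Theorem~\ref{th:frag} states that the limiting tree has the fragmentation
property, and Theorem~\ref{th:disloc} gives its dislocation measures.

For $a=1$, $\psi$ is a branching mechanism and the tree is the Lévy tree. Our
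construction then follows the idea of Duquesne and Winkel \cite{DW}, see also
Goldschmidt and Haas \cite{GH}, and the two theorems reduce to those of
\cite{AD,Voi}. For $\chi(u)=u$, the shapes follow the algorithm of Haas and
Stephenson \cite{HS} for $(a+1)$-ary trees. We have not found the other trees
in the literature. For $a\geq2$ the function $\psi$ may grow faster than $u^2$,
which is impossible for a branching mechanism.

\subsection{The self-similar case}

Say that a tree of mass $1$ is \emph{$\alpha$-fragmenting} if its fragments,
given their masses $r_i$, are independent copies of the tree with $\mu$
multiplied by $r_i$ and $\nu$ by $r_i^\alpha$. The choice $\chi(u)=u^\gamma$
gives such a tree $\bT_{a,\gamma}$, with
\begin{equation}\label{eq:index}
\alpha=\frac1{1+a\gamma},\qquad a\in\{1,2,\ldots\},\quad 0<\gamma\leq1 .
\end{equation}
Our main result, Theorem~\ref{th:class}, is the converse:
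\begin{quote}
\emph{Up to a constant factor in the cutting measure, the trees
$\bT_{a,\gamma}$ are the only $\alpha$-fragmenting trees.}
\end{quote}
We assume no branching property, no integrability, no regularity of the
dislocation measure and no particular form of $\nu$. The cutting measure turns
out to be a function of $(T,\mu)$. It is carried by nodes of infinite degree if
$\gamma<1$, and it is a length measure if $\gamma=1$.

Thus, for each $\alpha\in(0,1)$, there is exactly one $\alpha$-fragmenting tree
for each integer $a\geq(1-\alpha)/\alpha$, and there is none for
$\alpha\geq1$. The trees of \cite{AP,Mie} form the line $a=1$, which only
reaches $\alpha\geq1/2$. This contrasts with invariance under re-rooting, which
singles out the stable trees among fragmentation trees (Haas, Pitman and Winkel
\cite{HPW}).

The proof rests on the probability $c(n,k)$ that $k$ random leaves lie in one
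subtree hanging off the tree spanned by $n$ other leaves. These numbers satisfy
the pre-Lie identity, which is the algebraic law of grafting \cite{CL}. Renewal
theory shows that the associated Lie algebra is the positive part of the Witt
algebra. Its modules with one-dimensional components, and its graded pre-Lie
structures, have been classified in \cite{KS,KCB,Mil}. Our argument is guided by
that theory but does not use its results. It leaves two real parameters, and the
positivity of probabilities forces one of them to be an integer.

We do not know whether the $(a,\chi)$-trees essentially exhaust the trees with
the fragmentation property when self-similarity is dropped.

\subsection{Organization of the paper}

Section~\ref{sec:not} contains the definitions. We construct the
$(a,\chi)$-tree in Section~\ref{sec:tree} and study its fragmentation in
Section~\ref{sec:frag}. The remaining sections prove Theorem~\ref{th:class}.
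Section~\ref{sec:indep} derives independence properties from the fragmentation
property, Section~\ref{sec:shape} determines the law of the shape of the tree,
and Section~\ref{sec:nu} identifies the cutting measure.

\section{Weighted trees: notations and properties}\label{sec:not}

\subsection{Weighted trees and reduced trees}

A \emph{weighted tree} $\bT=(T,\rho,\mu,\nu)$ consists of a complete separable
real tree $T$ with root $\rho$, such that $T\setminus\{\rho\}$ is connected, a
diffuse measure $\mu$ on the leaves with total mass $\sigma\in(0,\infty)$, and a
measure $\nu$ on the skeleton $\bigcup_v\,\rb\rho,v\lb$. We require:
\begin{itemize}
\item[(H1)] $\nu(\rb\rho,v\lb)<\infty$ for $\mu$-a.e.\ $v$.
\item[(H2)] Every non-empty open arc has positive $\nu$-measure, and the
subtrees which branch off it have positive total mass.
\end{itemize}
We call $\nu(\cdot)$ the \emph{weight}, and we write $\ell_z=\nu(\{z\})$.

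Let $v_1,v_2,\ldots$ be independent leaves with law $\mu/\sigma$. For a finite
set $A$ of labels, the \emph{reduced tree} is
$R_A=\bigcup_{i\in A}\lb\rho,v_i\rb$, with $R_\emptyset=\{\rho\}$. As a random
variable, $R_A$ stands for its labeled shape together with the weights of its
open edges and of its nodes. We write $L_A=L(R_A)$ for its total weight, and
$R_n$, $L_n$ when $A=\{1,\ldots,n\}$. Two random weighted trees are said to have
the same law if the sequences $(\sigma,R_1,R_2,\ldots)$ have the same law. In
particular the metric of $T$ plays no role.

Let $R$ be a reduced tree. We write $xR$ for $R$ with all weights multiplied by
$x$, and $\bar R=R/L(R)$. The \emph{top node} of $R$ is the highest common
ancestor of its leaves, and the \emph{stem} is the open arc from the root to the
top node. We denote by $S(R)$ the weight of the stem, and we set
$\eta(R)=S(R)/L(R)$. We denote by $\bar R^+$ the tree $R$ without its stem,
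normalized to have total weight $1$. It includes the top node, and it is a
trivial variable if $R$ has one leaf.

\subsection{The fragmentation property}

Given $\bT$, consider a Poisson measure on $\R_+\times T$ with intensity
$d\theta\,\nu(dz)$. The point $z$ is \emph{marked} at time $\theta$ if there is
an atom in $[0,\theta]\times\{z\}$. The \emph{fragments} are the components of
positive mass of the set of unmarked points. Each is rooted at the lowest point
of its closure and carries the restrictions of $\mu$ and $\nu$. No mass is lost,
since by (H1) almost every leaf is the end of an unmarked arc, and only
countably many components contain an arc. Let $X_0$ be the mass of the component
of the root, and $X_1\geq X_2\geq\cdots$ the masses of the other fragments.

\begin{defi}\label{def:frag}
Let $\mathrm P_r$, $r>0$, be laws of weighted trees of mass $r$. A random
weighted tree has the fragmentation property with respect to $(\mathrm P_r)$ if,
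for every $\theta>0$ and conditionally on $(X_i,i\geq0)$, the fragments are
independent with laws $\mathrm P_{X_i}$.

Let $\alpha>0$ and set $r*\bT=(T,\rho,r\mu,r^\alpha\nu)$. A random weighted tree
$\bT$ of mass $1$ is $\alpha$-fragmenting if it has the fragmentation property
with respect to the laws of the trees $r*\bT$.
\end{defi}

\subsection{Mellin transforms}

A bounded holomorphic function on a right half-plane which vanishes at the
integers is identically zero. By Landau's theorem \cite[Chapter II]{Wid}, the
abscissa of convergence of the Mellin transform of a positive measure is a
singular point. These two facts give the next lemma.

\begin{lem}\label{lem:mellin}
Let $m$ be a positive measure on $(0,1]$. Let $g$ be bounded and holomorphic on
$\{\mathrm{Re}\,q\geq1\}$, with $g(k)=\int y^k\,m(dy)$ for all integers
$k\geq1$. If $g$ extends holomorphically along $(q_0,\infty)$, then
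$\int y^q\,m(dy)=g(q)$ for all $q>q_0$.
\end{lem}

\section{The $(a,\chi)$-tree}\label{sec:tree}

We fix an integer $a\geq1$ and a Bernstein function
\[
\chi(u)=\chi(0)+bu+\int_{(0,\infty)}(1-\e^{-u\ell})\,\Lambda(d\ell),
\]
such that $b>0$ or $\Lambda$ is infinite. Let $\psi(u)=\int_0^u\chi^a$ and
$\varphi=\psi^{-1}$, so that
\begin{equation}\label{eq:phi}
\varphi'=\chi(\varphi)^{-a}.
\end{equation}
As $\chi^{-a}$ is completely monotone, Faà di Bruno's formula and an induction
give $(-1)^k\varphi^{(k+1)}\geq0$. Hence $\varphi$ is the Laplace exponent of a
subordinator $\tau$, which is strictly increasing since $\varphi$ is unbounded.

\subsection{The growth process}

A \emph{stick} is a segment $[0,h]$ with a measure $d\xi$, whose total weight is
denoted by $\Delta$. Under the measure $\sS$, the length $h$ is distributed as
$\e^{-\chi(0)h}dh$, and $\xi$ is an independent subordinator with exponent
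$\chi-\chi(0)$. Then $\int\e^{-u\Delta}d\sS=1/\chi(u)$, and for $u>0$
\[
\sS_u=\chi(u)\,\e^{-u\Delta}\,\sS
\]
is a probability measure. Under $\sS_u$, $\xi$ has drift $b$ and Lévy measure
$\e^{-u\ell}\Lambda(d\ell)$, and it is stopped at rate $\chi(u)$. Using
$u\chi'(u)\leq\chi(u)$ and $u^2|\chi''(u)|\leq2\chi(u)$, we get
\begin{equation}\label{eq:stick}
\sS_u[\e^{-s\Delta}]=\frac{\chi(u)}{\chi(u+s)},\qquad
\sS_u[\Delta^2]\leq\frac4{u^2},\qquad
\sS_u[h\Delta]=\frac{2\chi'(u)}{\chi(u)^2}.
\end{equation}

The \emph{growth process} started at time $u>0$, with law $\P_u$, is defined as
follows. At time $u$ the tree is one stick with law $\sS_u$, rooted at $0$. The
measure $\nu$ is always the sum of the measures on the sticks. At time $v>u$,
with rate $\nu(dz)\,dv$, a \emph{bunch} of $a$ independent sticks with law
$\sS_v$ is grafted at the point $z$. We denote by $t(v)$ the tree at time $v$,
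by $u_1<u_2<\cdots$ the birth times of the bunches, and by $t_n$ the tree formed
by the first stick and the first $n$ bunches. The tree $t_n$ records the order
of the bunches but not their birth times.

Let $\sQ_0=\sS$. Let $\sQ_{n+1}$ be obtained from $\sQ_n$ by grafting sticks
distributed as $\sS^{\otimes a}$ at a point distributed as $\nu$. We write
$L(t)$ for the total weight of $t$.

\begin{prop}\label{prop:gibbs}
There is a $\sigma$-finite measure $\bN$ for the pair $(\sigma,(t_n)_{n\geq0})$
such that
\begin{equation}\label{eq:N}
\bN(\sigma\in dr,\ t_n\in dt)=r^{-n}\,\sQ_n(dt)\,\P(\tau_{L(t)}\in dr).
\end{equation}
The law $\omega$ of $\sigma$ under $\bN$ has Laplace transform
$1/\chi(\varphi)$. Let $\bN_r$ be the conditional law given $\sigma=r$. Under
$\P_u$:
\begin{itemize}
\item[(i)] The limit $\sigma=\lim n/\psi(u_n)$ exists and has law
$\chi(u)\e^{-\psi(u)r}\omega(dr)$. Given $\sigma$, the $\psi(u_n)$ form a Poisson
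process with rate $\sigma$ on $(\psi(u),\infty)$.
\item[(ii)] Given all the birth times, the sequence $(t_n)$ has law
$\bN_\sigma$.
\end{itemize}
\end{prop}

\begin{proof}
Fix $t_n$, with weight $L$. The integral of $\e^{-L(t_{n+1})\varphi(\lambda)}$
over the next bunch is $L\,\chi(\varphi(\lambda))^{-a}\e^{-L\varphi(\lambda)}$.
By \eqref{eq:phi}, this is the Laplace transform of $r\,\P(\tau_L\in dr)$. So
the measures \eqref{eq:N} are consistent. The case $n=0$ gives $\omega$, and
shows that they become probability measures after multiplication by
$\chi(u)\e^{-\psi(u)r}$. Kolmogorov's theorem then gives $\bN$.

Under $\chi(u)\e^{-\psi(u)\sigma}\bN$, add a conditionally independent Poisson
process $(\lambda_n)$ with rate $\sigma$ on $(\psi(u),\infty)$. Integrating over
$\sigma$, we find that $(t_n,\lambda_1,\ldots,\lambda_n)$ has law
\begin{equation}\label{eq:density}
\chi(u)\,\e^{-\varphi(\lambda_n)L(t)}\,\sQ_n(dt)\,d\lambda_1\cdots d\lambda_n .
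\end{equation}
In the growth process up to time $u_n$, a stick of weight $\Delta$ born at time
$v$ contributes its density $\chi(v)\e^{-v\Delta}$ and the waiting factor
$\e^{-(u_n-v)\Delta}$. Since $\chi(v)^a\,dv=d\psi(v)$, the law of
$(t_n,\psi(u_1),\ldots,\psi(u_n))$ is also \eqref{eq:density}. Both assertions
follow.
\end{proof}

\subsection{The mass measure}

A stick $s$ and its descendants form a growth process started at the birth time
of $s$. Let $\sigma_s$ be the corresponding limit in
Proposition~\ref{prop:gibbs}~(i). For a Borel set $B\subset t(v)$, let $m_v(B)$
be the sum of $\sigma_s$ over the sticks grafted on $B$ after time $v$. By
\eqref{eq:phi}, the sum of $\sigma_s$ over a bunch born at time
$\varphi(\lambda)$ has Laplace transform
$x\mapsto\varphi'(\lambda+x)/\varphi'(\lambda)$. The exponential formula
therefore gives
\begin{equation}\label{eq:m}
\E_u\big[\e^{-x\,m_v(B)}\bigm|t(v)\big]
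=\exp\big(-\nu(B)\,[\varphi(\psi(v)+x)-v]\big).
\end{equation}
In particular the conditional mean and variance of $m_v(B)$ are
\begin{equation}\label{eq:meanvar}
\nu(B)\,\chi(v)^{-a}\qquad\text{and}\qquad
a\,\nu(B)\,\chi'(v)\,\chi(v)^{-2a-1}.
\end{equation}

\begin{prop}\label{prop:mass}
Let $T$ be the completion of $\bigcup_nt_n$. There is a unique measure $\mu$ on
$T\setminus\bigcup_nt_n$ which gives mass $\sigma_s$ to the subtree generated by
each stick $s$. It is a function of $\sigma$ and $(t_n)$, and $(T,\rho,\mu,\nu)$
is a weighted tree of mass $\sigma$. Moreover $L(t(v))/\chi(v)^a\to\sigma$ in
$L^1(\P_u)$ as $v\to\infty$.
\end{prop}

\begin{proof}
Fatou's lemma gives $\sigma\geq m_u(t_0)$. By \eqref{eq:stick} and \eqref{eq:m},
both sides have Laplace transform $\chi(u)/\chi(\varphi(\psi(u)+x))$, so they
are equal. Thus each $\sigma_s$ is the sum of the $\sigma_{s'}$ over the
children $s'$ of $s$. These numbers therefore define a measure on the infinite
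lines of descent of sticks. It is a function of $\sigma$ and $(t_n)$, since
$\sigma_s/\sigma$ is the asymptotic frequency of the bunches which descend from
$s$.

We also get $\sigma=m_v(t(v))$ for all $v$. By \eqref{eq:meanvar},
$\E_u[L(t(v))]=\chi(v)^a\,\E_u[\sigma]<\infty$, and the mean conditional
variance of $\sigma$ is $a\,\E_u[\sigma]\chi'(v)\chi(v)^{-a-1}$, which goes to
$0$. This proves the convergence in $L^1$. The same quantity is the expected sum
of the squared masses of the bunches grafted on $t(v)$ after time $v$. So the
measure has no atom.

The integral of the total weight of a line of descent is
$\sum_s\Delta_s\sigma_s$. Sticks are born at mean rate
$a\chi(v)^a\E_u[\sigma]\,dv$, and given a stick born at time $v$, the mean of
$\sigma_s$ is $\Delta_s\chi(v)^{-a}$. Hence
\[
\E_u\Big[\sum_s\Delta_s\sigma_s\Big]
=\frac{\sS_u[\Delta^2]}{\chi(u)^a}
+a\,\E_u[\sigma]\int_u^\infty\sS_v[\Delta^2]\,dv ,
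\]
which is finite by \eqref{eq:stick}. In the same way $\sum_sh_s\sigma_s$ has
finite mean. So almost every line of descent converges to a leaf of $T$, which
defines $\mu$, and (H1) holds. Finally (H2) holds because $\xi$ is strictly
increasing and $m_v(B)>0$ as soon as $\nu(B)>0$.
\end{proof}

From now on we regard $\bN_r$ as the law of this weighted tree, which we call
the \emph{$(a,\chi)$-tree} of mass $r$.

\section{Fragmentation of the $(a,\chi)$-tree}\label{sec:frag}

\subsection{The fragmentation property}

\begin{theo}\label{th:frag}
Under $\P_u$, the tree has the fragmentation property with respect to $(\bN_r)$.
This remains true if we also condition on the masses of the fragments at all
times before $\theta$. The fragment of the root at time $\theta$ has law
$\P_{u+\theta}$.
\end{theo}

As $\sigma=\sum_iX_i$, the first two assertions also hold under $\bN_r$, for each
$\theta$ and $\omega$-a.e.\ $r$. The marks which arrive after time $\theta$ are
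independent Poisson measures on the fragments. So the masses form a Markov
process in which distinct fragments evolve independently, with laws that depend
only on their masses.

\begin{proof}
\emph{Step 1: one stick.} The marks cut a stick with law $\sS_v$ into
\emph{pieces}. Unmarked jumps of $\xi$ have intensity
$\e^{-(v+\theta)\ell}\Lambda(d\ell)$. Marks arrive at rate
\[
b\theta+\int(1-\e^{-\theta\ell})\,\e^{-v\ell}\,\Lambda(d\ell)
=\chi(v+\theta)-\chi(v),
\]
and the stick stops at rate $\chi(v)$. Therefore the first piece has law
$\sS_{v+\theta}$. Its \emph{ending} is the information of whether it ends at a
mark and, if so, of the weight of that point and the time at which it was
marked. The ending is independent of the piece. After a mark, the rest of the
stick is an independent stick with law $\sS_v$.

\emph{Step 2: the components.} Consider a component $F$ of the unmarked part of
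$\bigcup_nt_n$, whose lowest piece was born at time $v$. Its other pieces are
the first pieces of the sticks grafted on it. By Step~1, $F$ is a growth process
started at $v+\theta$, once all its birth times are shifted by $\theta$. Given
these birth times, the endings of its pieces are independent of the rest of $F$.

Suppose that a piece born at time $w$ ends at a mark of weight $\ell$. New
components start there. One is born at time $w$ and continues the stick. The
others are born in groups of $a$, at the times of a Poisson process with rate
$\ell$ on $(w,\infty)$. Given their birth times, all these components and their
descendants evolve independently of $F$ and of each other. Thus the descendants
of $F$ depend on $F$ only through its birth times and its endings.

Let $\mathcal D$ be the $\sigma$-field generated by the birth times and the
endings in all the components, together with the ending from which each
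component starts. Let $\sigma_F$ be the limit of
Proposition~\ref{prop:gibbs}~(i) for the growth process $F$. It is
$\mathcal D$-measurable. By Proposition~\ref{prop:gibbs}~(ii), given
$\mathcal D$, the components are independent with laws $\bN_{\sigma_F}$.

\emph{Step 3: the masses.} It remains to see that the mass measure of the growth
process $F$ is the restriction of $\mu$ to the fragment which contains $F$. For
$v$ large, let $F(v)=F\cap t(v)$. The set of leaves whose projection on $t(v)$
lies in $F(v)$ has mass $m_v(F(v))$, and it decreases to the set of leaves of
the fragment. The marks on $t(v)$ are independent of the later graftings. So by
\eqref{eq:meanvar}, $m_v(F(v))-\nu(F(v))/\chi(v)^a\to0$ in probability. By
Proposition~\ref{prop:mass} applied to $F$, we have
$\nu(F(v))/\chi(v+\theta)^a\to\sigma_F$. Since $\chi(v+\theta)/\chi(v)\to1$, the
fragment has mass $\sigma_F$. The same argument applies to the part of $F$
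generated by any of its pieces, which identifies the two measures.

By (H1), almost every leaf belongs to one of these fragments. Finally, the
masses at earlier times are $\mathcal D$-measurable, since $\mathcal D$ contains
the genealogy of the fragments and the times of the marks.
\end{proof}

\subsection{Dislocation measures}

For $z$ in the skeleton, let $x_z$ be the mass of the component of the root in
$T\setminus\{z\}$. Let $\by_z$ be the collection of the masses of the other
components, and $|\by_z|$ their sum. A fragment of mass $r$ dislocates according
to the measure $\bN_r[\int\nu(dz)\,\delta_{(x_z,\by_z)}]$. To describe it, let
\[
\mathsf B(dy_1,\ldots,dy_a)=\frac{\omega(dy_1)\cdots\omega(dy_a)}{y_1+\cdots+y_a}.
\]
Choose $(\ell,y_0)$ according to $(b\delta_0+\ell\Lambda(d\ell))\otimes\omega$.
Let $\mathsf F$ be the distribution of the collection formed by $y_0$ and by all
the coordinates of the atoms of a Poisson measure with intensity
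$\ell\,\mathsf B$.

\begin{theo}\label{th:disloc}
For every non-negative measurable function $G$,
\begin{multline*}
\int\omega(dr)\,\bN_r\Big[\int\nu(dz)\,G(x_z,\by_z)\Big]\\
=\int\omega(dx)\,\mathsf F(d\by)\,\Big(1+\frac{ax}{|\by|}\Big)\,G(x,\by).
\end{multline*}
\end{theo}

\begin{proof}
We work under $\P_u$ and set $\lambda=\psi(u)$. A point chosen according to
$\nu$ on a stick with law $\sS_v$ splits it into a lower part, an atom $\ell$
and an upper part. Their joint distribution is
\[
\sS_v\otimes\chi(v)^{-1}\big(b\delta_0+\ell\,\e^{-v\ell}\Lambda(d\ell)\big)
\otimes\sS_v .
\]
The component of the root is thus a growth process with law $\P_u$, with one
distinguished stick born at time $v$. The upper part generates a mass with law
$\chi(v)\e^{-\psi(v)y_0}\omega(dy_0)$. The bunches grafted on the atom give a
Poisson measure with intensity
$\ell\,\e^{-\psi(v)(y_1+\cdots+y_a)}\mathsf B$. Since
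$\int(1-\e^{-\psi(v)(y_1+\cdots+y_a)})\,d\mathsf B=v$, the distribution of
$\by_z$ is $\e^{-\psi(v)|\by|}\mathsf F(d\by)$.

We sum over the distinguished stick with Proposition~\ref{prop:gibbs}~(i). The
distribution of $(x_z,\by_z)$ is
\[
\chi(u)\e^{-\lambda x}\omega(dx)
\Big(\e^{-\lambda|\by|}+ax\int_\lambda^\infty\e^{-\lambda'|\by|}\,d\lambda'\Big)
\mathsf F(d\by).
\]
It remains to divide by $\chi(u)\e^{-\lambda(x+|\by|)}$, which is the density of
$\P_u$ with respect to $\bN$.
\end{proof}

\begin{rem}
This remark is not used below. For $a=1$, let $\pi(d\ell)=\ell^{-1}\Lambda(d\ell)$
be the Lévy measure of $\psi$, and $\pi_*$ that of $\varphi$. Then
$\omega(dr)=r\pi_*(dr)$. By the spinal decomposition of \cite{DLG}, $\bN$ is the
excursion measure of the Lévy tree biased by its mass. If $b=0$, the Palm formula
turns Theorem~\ref{th:disloc} into the formula of \cite{AD}: the masses after a
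dislocation are the jumps of $\tau$ up to a time distributed as $\pi$.
\end{rem}

\subsection{The self-similar trees}

\begin{cor}\label{cor:ss}
Let $\chi(u)=u^\gamma$ with $0<\gamma\leq1$. Let $\alpha$ be given by
\eqref{eq:index} and set $\beta=\alpha\gamma$, so that $\alpha=1-a\beta$. There
is an $\alpha$-fragmenting tree $\bT_{a,\gamma}$ such that $\bN_r$ is the law of
$r*\bT_{a,\gamma}$. For this tree, there is a constant $C$ such that
\begin{equation}\label{eq:ELn}
\E[L_n]=C\,\frac{n\,\Gamma(n+\beta)}{\Gamma(n+\alpha+\beta)},\qquad n\geq1 .
\end{equation}
\end{cor}

\begin{proof}
Here $\tau$ is stable with index $\alpha$. The measures $\sQ_n$ are homogeneous
when weights are multiplied by $x$ and lengths by $x^\gamma$. So \eqref{eq:N}
gives a version of $(\bN_r)$ with the stated scaling. By Theorem~\ref{th:frag}
and scaling, the tree of mass $1$ satisfies Definition~\ref{def:frag} for a.e.\
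$\theta$. This extends to every $\theta$ by taking limits from the right,
because the fragment containing a given leaf is right-continuous and
$r\mapsto r*\bT$ is continuous.

Under $\P_u$, $\sigma$ has the gamma law with shape $\beta$ and rate $\psi(u)$.
Moreover
\[
\E_u[\sigma^n\e^{-\theta L_n}]=\E_u[X_0^n]=\E_{u+\theta}[\sigma^n]
=\frac{\Gamma(n+\beta)}{\Gamma(\beta)}\,\psi(u+\theta)^{-n}.
\]
We differentiate at $\theta=0$ and use
$\E_u[\sigma^nL_n]=\E_u[\sigma^{n+\alpha}]\,\E[L_n]$ to get \eqref{eq:ELn}.
\end{proof}

\section{Independence properties of a fragmenting tree}\label{sec:indep}

The rest of the paper proves the converse of Corollary~\ref{cor:ss}.

\begin{theo}\label{th:class}
Let $\alpha>0$ and let $\bT$ be an $\alpha$-fragmenting tree. There exist a
unique integer $a\geq1$, a unique $\gamma\in(0,1]$ and a unique $C>0$ such that
$\bT$ is distributed as $\bT_{a,\gamma}$ with its cutting measure multiplied by
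$C$. We have $\alpha=1/(1+a\gamma)$. Moreover, for some constant $C'$ and every
$n\geq1$,
\begin{equation}\label{eq:diversity}
\nu(R_n)=C'\lim_{q\downarrow\alpha}\,(q-\alpha)\,Z_q\quad\text{in }L^2,
\end{equation}
where $Z_q$ is the sum of the $q$-th powers of the masses of the components of
$T\setminus R_n$.
\end{theo}

From now on $\bT$ is $\alpha$-fragmenting. We say that a function of reduced
trees has its \emph{usual law} if it is distributed as the same function of the
reduced tree of $\bT$ with the same number of leaves.

\subsection{The fragment of the root}

\begin{lem}\label{lem:root}
The variables $\bar R_n$ and $L_n$ are independent, and $L_n$ has finite moments.
For $q\geq1$, the limit
\[
\Phi(q)=\lim_{\theta\downarrow0}\theta^{-1}\E[1-X_0^q]
\]
exists in $(0,\infty)$, and $\Phi(q)/q$ is non-increasing. If $F(R_n)\geq0$ is
integrable and homogeneous of degree $p\geq0$, then
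\begin{equation}\label{eq:Phi}
\E[F(R_n)L_n]=\Phi(n+\alpha p)\,\E[F(R_n)].
\end{equation}
\end{lem}

\begin{proof}
The first $n$ leaves lie in the fragment of the root if and only if $R_n$ has no
mark. The fragmentation property thus gives, for $F\geq0$ homogeneous of degree
$p$,
\[
\E[F(R_n)\,\e^{-\theta L_n}]=\E[X_0^{n+\alpha p}]\,\E[F(R_n)].
\]
The case $p=0$ gives the independence. For $F=L^p$ the left side is finite and
positive, so $\E[L_n^p]<\infty$. Monotone convergence as $\theta\downarrow0$
gives the existence of $\Phi$ and \eqref{eq:Phi}. Finally $(1-x^q)/q$ is
non-increasing in $q$.
\end{proof}

\subsection{Hanging subtrees}

Let $A\neq\emptyset$ and $B$ be disjoint finite sets of labels. We write
$A\hang B$ for the event that the leaves of $A$ lie in a single component of
$T\setminus R_B$. On this event, let $I$ be the open arc from the root of that
component to the top node of $R_A$. Otherwise let $I=\emptyset$. For $z\in I$,
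let $R_A^z$ be the part of $R_A$ strictly above $z$. We define a finite measure
by
\[
\M[\,\cdot\,]=\E\Big[\int_I\nu(dz)\ \cdot\ \Big].
\]
We set $w_\theta(\ell)=\int_0^\theta\e^{-s\ell}ds$, so that the intensity of the
marked points is $w_\theta(\ell_z)\,\nu(dz)$.

\begin{lem}\label{lem:palm}
Under the normalized measure $\M$, the variables $\bar R_B$, $\bar R_A^z$ and
$(L_B,L(R_A^z),\ell_z)$ are independent, and the first two have their usual
laws.
\end{lem}

\begin{proof}
Consider the event that $B$ lies in the fragment of the root and $A$ lies in one
other fragment. It occurs if and only if there is a last mark $z$ on $I$, and no
mark on $R_B$ or $R_A^z$. The fragmentation property gives
\begin{multline*}
\M\big[w_\theta(\ell_z)\,F(R_B)\e^{-\theta L_B}\,
F'(R_A^z)\e^{-\theta L(R_A^z)}\big]\\
=\E\Big[X_0^{|B|}f(X_0)\sum_{i\geq1}X_i^{|A|}f'(X_i)\Big],
\end{multline*}
where $f(x)=\E[F(x^\alpha R_B)]$ and $f'(x)=\E[F'(x^\alpha R_A)]$. We take
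$F=G(\bar R)\,g(L)\e^{\theta L}$ and $F'=G'(\bar R)\,g'(L)\e^{\theta L}$, where
$g$ and $g'$ have compact support. By Lemma~\ref{lem:root}, the right side is
$\E[G(\bar R_B)]\,\E[G'(\bar R_A)]$ times its value for $G=G'=1$. The same is
therefore true of the left side, for every $\theta$. We conclude by the
uniqueness of Laplace transforms.
\end{proof}

\begin{prop}\label{prop:indep}
\begin{itemize}
\item[(i)] The variables $L_n$, $\eta(R_n)$ and $\bar R_n^+$ are independent.
\item[(ii)] Given $A\hang B$, the variables $\bar R_B$, $\bar R_A^+$ and $L_B$
are independent, and the first two have their usual laws.
\end{itemize}
\end{prop}

\begin{proof}
(i) Take $B=\emptyset$, so that $I$ is the stem of $R_A$. For $k\geq1$, the
chain rule gives
\[
S(R_A)^k=\sum_{j<k}\binom kj\int_I\nu(dz)\,\ell_z^{\,k-j-1}\,S(R_A^z)^j .
\]
Let $G$ be a bounded centered function of $\bar R_A^+$. It takes the same value
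on $R_A^z$ and on $R_A$. Multiply by $G$, take expectations, and write $S=L\eta$.
By Lemmas~\ref{lem:root} and \ref{lem:palm}, $\E[L_A^k]\,\E[G\eta^k]$ is a linear
combination of the $\E[G\eta^j]$ with $j<k$. By induction all these expectations
vanish. As $\eta$ is bounded, it is independent of $\bar R_A^+$. Both are
functions of $\bar R_A$, which is independent of $L_A$.

(ii) Decomposing according to the last mark on $I$, we have
\[
1-\e^{-\theta\nu(I)}=\int_I\nu(dz)\,w_\theta(\ell_z)\,\e^{-\theta S(R_A^z)}.
\]
By Lemma~\ref{lem:palm} and (i), the assertion holds under the measure
$(1-\e^{-\theta\nu(I)})\,\P$. As $\theta\to\infty$, this density increases to
$\ind_{\{A\hang B\}}$, by (H2).
\end{proof}

The next result links the weights in a hanging subtree to its mass.

\begin{prop}\label{prop:hang}
Let $\bT'$ be the component of $T\setminus R_n$ which contains $v_{n+1}$, and let
$y$ be its mass. Given $y$, the tree $\bT'$ is distributed as $y*\bT$.
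\end{prop}

\begin{proof}
Requiring that $k-1$ further leaves fall in $\bT'$ amounts to a bias by
$y^{k-1}$. By Proposition~\ref{prop:indep}~(ii), $\bar R_m^+(\bT')$ has its usual
law under this bias, for every $k\geq m$. Hence the sequence
$(\bar R_m^+(\bT'))_m$ is independent of $y$ and distributed as
$(\bar R_m^+)_m$. By (H2), the top node of $R_m$ decreases to the root. So this
sequence determines all the reduced trees up to a common factor.

To recover this factor, set $\Theta=\lim_mL_{m^2}/\Phi(m^2)$. By the
Hewitt--Savage law, this limit is a function of the tree alone. By
\eqref{eq:Phi}, $L_m/\Phi(m)$ has mean $1$ and variance
$\Phi(m+\alpha)/\Phi(m)-1\leq\alpha/m$. Thus $\Theta(\bT)=1$ a.s. It follows that
$\Theta(\bT')$ exists, and that we get a copy $\bT''$ of $\bT$, independent of
$y$, if we divide the measures of $\bT'$ by $y$ and $\Theta(\bT')$. We must show
that $\Theta(\bT')=y^\alpha$.

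Take $A=\{1\}$ and $B=\emptyset$. Let $T^z$ be the component of
$T\setminus\{z\}$ which contains $v_1$. On the event that $I$ is marked at time
$\theta$, the fragment of $v_1$, given its mass $x$, is distributed as $x*\bT$.
The last mark on $I$ has intensity
$w_\theta(\ell_z)\e^{-\theta S(R_A^z)}\nu(dz)$. Divided by $\theta$, this
measure increases to $\nu(dz)$ as $\theta\downarrow0$, while the fragment above
$z$ increases to $T^z$. By dominated convergence, under $\M$ the tree $T^z$,
given its mass $x$, is distributed as $x*\bT$. Therefore a.s.
\[
\Theta(T^z)=\mu(T^z)^\alpha\quad\text{for $\nu$-a.e.\ $z$ below a sampled leaf.}
\]
This property holds both in $\bT$ and in $\bT''$. For a typical point $z$ of
$\bT'$ below $v_{n+1}$, we thus have $\Theta(T^z)=\mu(T^z)^\alpha$ and
$\Theta(T^z)/\Theta(\bT')=(\mu(T^z)/y)^\alpha$. Hence $\Theta(\bT')=y^\alpha$.
\end{proof}

\subsection{The Markov branching property}

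The \emph{first split} of $R_A$ is the partition of $A$ induced by its top node.
For $\bk=(k_1,\ldots,k_j)$ with $j\geq2$, let $p(\bk)$ be the probability that
the first split is a given partition with these block sizes. We write $|\bk|$
for the sum of the $k_i$, and $\bk^i$ for $\bk$ with $k_i$ replaced by $k_i+k'$.
For $|B|=n\geq1$ and $|A|=k$, we set
\[
c(n,k)=\P(A\hang B).
\]
Observe that $c(n,1)=1$ and $p(k,1)=c(1,k)$.

\begin{prop}\label{prop:mb}
Given the first split, the shapes of the blocks are independent and have their
usual laws. Moreover
\begin{equation}\label{eq:prec}
p(\bk,k')=\big[c(|\bk|,k')-p(|\bk|,k')\big]\,p(\bk)-\sum_ip(\bk^i)\,c(k_i,k').
\end{equation}
\end{prop}

\begin{proof}
We start with two blocks $A$ and $B$. Let $G$ and $G'$ be functions of the shapes
of $R_A$ and $R_B$, and set $H=(GG'-\E[G]\E[G'])\ind_{\{A\hang B\}}$. By
Proposition~\ref{prop:indep}, $\E[H\,S(R_B)^k]=0$ for all $k\geq0$. Let $L$ and
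$\eta$ refer to $R_{A\cup B}$. We can write
\[
S(R_B)=L\,\big(\eta+(1-\eta)J\big),
\]
where $J\in[0,1]$ and $H$ are both functions of $\bar R_{A\cup B}^+$. We expand
the $k$-th power and use Proposition~\ref{prop:indep}~(i). By induction,
$\E[HJ^k]=0$ for all $k$, and so $\E[H\ind_{\{J>0\}}]=0$. By (H2), the event
$\{A\hang B,\,J>0\}$ is the event that the first split is $\{A,B\}$. This proves
the claim for two blocks.

Assume that it holds for $j$ blocks. Consider the event that $R_B$ has first
split $B_1,\ldots,B_j$ with sizes $\bk$, that $A\hang B$ with $|A|=k'$, and that
$B_1,\ldots,B_j,A$ have prescribed shapes. Let $\Pi$ be the product of the usual
probabilities of these $j+1$ shapes. By Proposition~\ref{prop:indep}~(ii), the
event has probability $c(|\bk|,k')\,p(\bk)\,\Pi$. We split it according to the
point where $A$ is attached.
\begin{itemize}
\item If it lies on the stem of $R_B$, the case of two blocks gives the
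probability $p(|\bk|,k')\,p(\bk)\,\Pi$.
\item If it lies in the subtree of $B_i$, the induction hypothesis and
Proposition~\ref{prop:indep}~(ii) give $p(\bk^i)\,c(k_i,k')\,\Pi$.
\item Otherwise it is the top node of $R_B$, and the first split of $A\cup B$ is
$B_1,\ldots,B_j,A$.
\end{itemize}
The last case thus has probability $\Pi$ times the right side of \eqref{eq:prec}.
\end{proof}

\section{Law of the shapes}\label{sec:shape}

This section is devoted to the following result.

\begin{prop}\label{prop:shape}
There exist an integer $a\geq1$ and $\beta\in(0,1/(a+1)]$ such that, with
$\alpha'=1-a\beta$,
\begin{equation}\label{eq:c}
c(n,q)=\frac{\Gamma(n+\beta)\,\Gamma(q+\beta)}{\Gamma(\beta)\,\Gamma(n+q+\beta)}
\Big(1+\frac{an}{q-\alpha'}\Big)
\end{equation}
for all integers $n,q\geq1$. The law of the shapes of the trees $R_n$ depends
only on $(a,\beta)$.
\end{prop}

\subsection{The Green measure}

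By Proposition~\ref{prop:mb}, the shapes form an exchangeable, sampling
consistent Markov branching model. By \cite[Theorem~1 and Proposition~3]{HMPW},
they are therefore the genealogical trees of a homogeneous fragmentation, which
is unique up to a linear change of time. Let $D$ be its dislocation measure, and
$Y_t$ the frequency of the block which contains $1$. Then $-\log Y$ is a
subordinator, possibly killed \cite{B06}.

Along $\rb\rho,v_1\lb$, the mass of the subtree containing $v_1$ is positive and
decreases to $0$. So the subordinator is not killed. Hence there is no erosion
and no drift, and $D$ is conservative. By (H2) there is no lowest node, so $D$ is
infinite. We have
\begin{gather*}
\E[Y_t^{q-1}]=\e^{-tK(q)},\qquad K(q)=\int\Big(1-\sum_is_i^q\Big)D(ds),\\
K(k+k')\,p(k,k')=\int\sum_{i\neq j}s_i^ks_j^{k'}\,D(ds).
\end{gather*}
For $n\geq0$ and $q>1$ we set
\[
U(dy)=\frac1y\int_0^\infty\P(Y_t\in dy)\,dt,\qquad
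M(n,q)=\int(1-y)^ny^q\,U(dy).
\]
The measure $U$ is carried by $(0,1)$, since $D$ is infinite. We have
$\int y\,U(dy)=\infty$, $M(0,q)=1/K(q)$ and
\begin{equation}\label{eq:pascal}
M(n,q)-M(n+1,q)=M(n,q+1).
\end{equation}
For $k\geq2$, the event $A\hang B$ says that the block containing $A$ contains no
label of $B$ just before $A$ splits. As $A$ splits at rate $K(k)$, we get
\begin{equation}\label{eq:cM}
c(n,k)=K(k)\,M(n,k).
\end{equation}

\subsection{The Witt relations}

Let $c(n;\bk)$ be the probability that $j$ given sets, of sizes $k_1,\ldots,k_j$,
lie in $j$ distinct components of $T\setminus R_n$, each set in one component.
Add a set of size $k'$ which hangs off all the previous leaves. It lies either
in a new component or in that of the $i$-th set. By
Propositions~\ref{prop:indep}~(ii) and \ref{prop:mb},
\begin{equation}\label{eq:brace}
c(n;\bk,k')=c(n+|\bk|,k')\,c(n;\bk)-\sum_ic(n;\bk^i)\,c(k_i,k').
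\end{equation}
The symmetry of $c(n;k,k')$ in $k$ and $k'$ is the pre-Lie identity. With
\eqref{eq:cM}, it reads
\begin{equation}\label{eq:prelie}
M(n,k)M(n+k,k')-M(n,k')M(n+k',k)=C_{k,k'}\,M(n,k+k')
\end{equation}
for integers $n\geq1$ and $k,k'\geq2$, where $C_{k,k'}$ does not depend on $n$.
We write $f(n)=M(n,2)$ and $N(n,q)=M(n,q)/\Gamma(q-1)$.

\begin{lem}\label{lem:witt}
After a linear change of time, for all integers $n\geq1$ and $k,k'\geq2$,
\begin{equation}\label{eq:witt}
N(n,k)N(n+k,k')-N(n,k')N(n+k',k)=(k-k')\,N(n,k+k').
\end{equation}
\end{lem}

\begin{proof}
We first show that $\liminf nf(n)>0$. By \eqref{eq:prelie},
\[
C_{2,3}M(n,5)=M(n,3)\big[f(n)-f(n+3)\big]-f(n)\big[M(n,3)-M(n+2,3)\big].
\]
Let $t_n=f(n+1)/f(n)$, which is non-decreasing and less than $1$. Suppose that
$C_{2,3}=0$. Then \eqref{eq:pascal} turns the identity into
$1/(1-t_{n+2})=1+1/(1-t_n)$. So $1-t_n\sim2/n$ and $f(n)=n^{-2+o(1)}$. This
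contradicts $\sum_nf(n)=\int y\,U(dy)=\infty$.

Hence $C_{2,3}\neq0$. By \eqref{eq:pascal} and the inequality
$M(n,3)^2\leq f(n)M(n,4)$, both products on the right side lie in
$[0,3f(n)M(n,4)]$. Since $M(n,\cdot)$ is log-convex,
\[
1-t_n=\frac{M(n,3)}{f(n)}\leq\frac{M(n,5)}{M(n,4)}\leq\frac{3f(n)}{|C_{2,3}|}.
\]
Thus $1/f(n+1)-1/f(n)=(1-t_n)/(t_nf(n))$ is bounded, which proves the claim.

The subordinator $-\log Y$ is non-lattice. Let $m\in(0,\infty]$ be its mean and
$\mathcal V$ its potential measure. The key renewal theorem
\cite[Chapter I]{B96} gives, for $q>1$,
\[
n^{q-1}M(n,q)=\int(1-\e^{-x})^n(n\e^{-x})^{q-1}\,\mathcal V(dx)
\longrightarrow\frac{\Gamma(q-1)}m .
\]
By the claim, $m$ is finite, and we change time so that $m=1$. By
\eqref{eq:pascal}, $M(n,k')-M(n+k,k')\sim k\,\Gamma(k')\,n^{-k'}$. Letting
$n\to\infty$ in \eqref{eq:prelie}, we find
\[
C_{k,k'}\,\Gamma(k+k'-1)=(k-k')\,\Gamma(k-1)\,\Gamma(k'-1).\qedhere
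\]
\end{proof}

For complex numbers $\beta$ and $\kappa$, a direct computation shows that
\begin{equation}\label{eq:model}
N^{\beta,\kappa}(n,q)=\frac{\Gamma(n+\beta)}{\Gamma(n+q+\beta)}
\big(n+\beta+\kappa(q-1)\big)
\end{equation}
satisfies \eqref{eq:witt} identically in all its variables. We now show that it
is our solution. The idea is to continue $N$ to negative values of $q$, where it
becomes a polynomial in $n$.

\begin{lem}\label{lem:solve}
There exist real numbers $\beta,\kappa>0$ such that $N=N^{\beta,\kappa}$.
Equivalently,
\begin{equation}\label{eq:U}
U(dy)=(1-y)^{\beta-1}(1-y+\kappa y)\,y^{-2}\,dy .
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: continuation.} Let $n\geq3$ be an integer. Formulas
\eqref{eq:pascal} and \eqref{eq:witt} give
\begin{gather}
N(n,q)-N(n+1,q)=(q-1)N(n,q+1),\label{eq:A}\\
N(n,q)f(n+q)-f(n)N(n+2,q)=(q-2)N(n,q+2).\label{eq:B}
\end{gather}
The second identity is known for integers $q\geq2$. After multiplication by
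$\Gamma(q-1)$, both sides are bounded and holomorphic on
$\{\mathrm{Re}\,q\geq2\}$. So it holds for all $q>1$. We expand $N(n+2,q)$ with
\eqref{eq:A} and obtain
\begin{multline}\label{eq:R}
N(n,q)\big[f(n+q)-f(n)\big]=-2(q-1)f(n)\,N(n,q+1)\\
+\big[q(q-1)f(n)+q-2\big]N(n,q+2).
\end{multline}
The function $f$ is analytic on $(0,\infty)$, with $f'<0$. So the bracket on the
left vanishes only at $q=0$, and to first order. Thus \eqref{eq:R} continues
$N(n,\cdot)$ analytically to $q>0$, and it gives $N(n,1)=1$. The right side then
vanishes at $q=0$, and the continuation proceeds to $q>-3$. The identities
\eqref{eq:A} and \eqref{eq:B} persist.

\emph{Step 2: two recurrences.} By \eqref{eq:A}, for $j=1,2,3$ and integers
$n\geq3$, we have $N(n,1-j)=V_j(n)$, where $V_j$ is a monic polynomial of degree
$j$ and $V_j(n+1)-V_j(n)=jV_{j-1}(n)$, with $V_0=1$. Taking $q=-1$ and $q=-2$ in
\eqref{eq:B}, we get
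\begin{align}
V_2(n)f(n-1)-f(n)V_2(n+2)&=-3,\label{eq:r1}\\
V_3(n)f(n-2)-f(n)V_3(n+2)&=-4V_1(n).\label{eq:r2}
\end{align}
Factor $V_2(n)=(x-1)(x-2\kappa)$, where $x=n+\beta$ and $\beta,\kappa$ are
complex. Exchanging the two roots replaces $(\beta,\kappa)$ by
$(\beta',\kappa')=(\beta+1-2\kappa,1-\kappa)$. So we may assume
$\mathrm{Re}\,\kappa\leq1/2$. Then $V_1$ and $V_2$ are those of
$N^{\beta,\kappa}$, and for some constant $d$,
\[
V_3(n)=(x-1)(x-2)(x-3\kappa)+d .
\]
The function $f^{\beta,\kappa}(n)=(x+\kappa)/(x(x+1))$ solves \eqref{eq:r1}, and
it solves \eqref{eq:r2} when $d=0$. The homogeneous equation associated with
\eqref{eq:r1} has the solution $g(n)=1/(V_2(n+1)V_2(n+2))$. So there is a
constant $d'$ such that, for large $n$,
\begin{equation}\label{eq:frat}
f(n)=f^{\beta,\kappa}(n)+d'g(n)
=\frac{(x+\kappa)(x+1-2\kappa)(x+2-2\kappa)+d'}{x(x+1)(x+1-2\kappa)(x+2-2\kappa)}.
\end{equation}
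With this expression for $f$, \eqref{eq:r2} is an identity between rational
functions.

If $d=0$, it gives $d'[V_3(n)g(n-2)-g(n)V_3(n+2)]=0$. The bracket is equivalent
to $2n^{-2}$, so $d'=0$.

If $d\neq0$, we look at \eqref{eq:r2} at $x=2$. There $V_3(n)=d$, and $f(n)$ has
no pole because $\mathrm{Re}\,\kappa\leq1/2$. So $f(n-2)$ has no pole either,
and the numerator in \eqref{eq:frat} vanishes at $x=0$. This determines $d'$.
But $f^{\beta',\kappa'}$ also solves \eqref{eq:r1}, so it has the form
\eqref{eq:frat}, and its numerator $(x+2-3\kappa)x(x+1)$ vanishes at $x=0$.
Hence $f=f^{\beta',\kappa'}$.

\emph{Step 3: conclusion.} In both cases, after renaming the parameters, we have
for large $n$
\[
f(n)=\frac\kappa{n+\beta}+\frac{1-\kappa}{n+\beta+1}.
\]
If $\kappa=0$, we replace $(\beta,\kappa)$ by $(\beta+1,1)$. Then $-\beta$ is the
pole with the largest real part, so $\beta$ and $\kappa$ are real. Since
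$f(n)=\int(1-y)^ny^2\,U(dy)$, the uniqueness of moments gives \eqref{eq:U}. We
have $\kappa>0$ because $U$ is positive, and $\beta>0$ because $f(0)$ is finite.
\end{proof}

We set $a=1/\kappa$ and $\alpha'=1-a\beta$. Then \eqref{eq:c} follows from
\eqref{eq:cM} and \eqref{eq:model}. From now on $c(n,q)$ denotes the right side
of \eqref{eq:c}, also for non-integer arguments. For integer $n$, it is a bounded
rational function on $\{\mathrm{Re}\,q\geq1\}$. Since $\E[Z_k]=c(n,k)$ for
integers $k$, Lemma~\ref{lem:mellin} gives
\begin{equation}\label{eq:EZ}
\E[Z_q]=c(n,q)\qquad\text{for }q>\max(\alpha',0).
\end{equation}

\subsection{The constraints of positivity}

\begin{lem}\label{lem:integer}
The number $a$ is an integer, and $\beta\leq\alpha'$.
\end{lem}

\begin{proof}
Define $h(\bk)\geq0$ by
\[
c(1;\bk)=h(\bk)\,\frac{\Gamma(1+\beta)}{\Gamma(1+|\bk|+\beta)}
\prod_i\frac{\Gamma(k_i+\beta)}{\Gamma(\beta)} .
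\]
Then $h(k)=1+a/(k-\alpha')$, and \eqref{eq:brace} becomes
\[
h(\bk,k')=\Big(1+\frac{a(1+|\bk|)}{k'-\alpha'}\Big)h(\bk)
-\sum_i\Big(1+\frac{ak_i}{k'-\alpha'}\Big)h(\bk^i).
\]
We claim that, for $j\geq2$ blocks and $n=|\bk|$,
\begin{equation}\label{eq:H}
\lim_{t\to\infty}t\,h(t\bk)=a(a-1)\cdots(a-j+2)
\Big[\frac{a-j+1}{n}+\sum_{l=1}^j\frac1{n-k_l}\Big].
\end{equation}
For $j=2$, the recursion gives the limit $a/k_1+a/k_2+a(a-1)/n$, as required. For
$j\geq2$, the limits satisfy the same recursion with the coefficients $1+an/k'$
and $1+ak_i/k'$. This limiting recursion transforms
\[
\frac1n\ \text{ into }\ \frac1n+\frac{a-j}{n+k'},\qquad\text{and}\qquad
\frac1{n-k_l}\ \text{ into }\ \frac{a-j+1}{n+k'-k_l}.
\]
This proves \eqref{eq:H} by induction. The bracket in \eqref{eq:H} is larger than
$(a+1)/n$. If $a$ were not an integer, the product in front of it would be
negative for $j=\lceil a\rceil+2$. So $a$ is an integer.

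Now take $n=1$ and $q\in(\max(\alpha',0),1]$. The components of $T\setminus R_1$
attached at one node have total mass $Y_{t-}-Y_t$, for a jump time $t$. By
subadditivity, $Z_q\geq\sum_t(Y_{t-}-Y_t)^q$. By \eqref{eq:EZ} and the
compensation formula, the Lévy measure of $-\log Y$ integrates
$(1-\e^{-x})^q$. As there is no drift, this implies $K(s)=O(s^q)$. But
$K(s)=1/M(0,s)$ is of order $s^\beta$ by \eqref{eq:model}. Hence $\beta\leq q$.
It follows that $\beta\leq\max(\alpha',0)$, and so $\beta\leq\alpha'$.
\end{proof}

\subsection{End of the proof of Proposition \ref{prop:shape}}

It remains to show that $(a,\beta)$ determines $p$. By \eqref{eq:prec}, and since
$p(k,1)=c(1,k)$, it is enough to determine $p(k,k')$ for $k,k'\geq2$. We compute
$p(k,k',1)=p(k,1,k')$ in two ways with \eqref{eq:prec}. Using
$1-c(1,k)=K(k)/K(k+1)$, we get
\begin{multline*}
\frac{K(k+k')}{K(k+k'+1)}\,p(k,k')-\frac{K(k)}{K(k+1)}\,p(k+1,k')
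-\frac{K(k')}{K(k'+1)}\,p(k,k'+1)\\
=c(k+1,k')\,c(1,k)-c(1,k+k')\,c(k,k').
\end{multline*}
Let $\hat p(k,k')=p(k,k')K(k+k')/(K(k)K(k'))$. After multiplication by
$K(k+k'+1)/(K(k)K(k'))$, the identity says that
\[
\hat p(k,k')-\hat p(k+1,k')-\hat p(k,k'+1)
\]
is a function of $a$, $\beta$, $k$ and $k'$. On the other hand,
$\hat p(k,k')=\int x^kx'^{k'}\,W(dx,dx')$, where $W$ is the sum over $i\neq j$ of
the images of $D(ds)\,U(dy)\,U(dy')$ under $(s_iy,s_jy')$. So $(a,\beta)$
determines the moments of the finite measure $x^2x'^2(1-x-x')\,W$. Since $U$ is
carried by $(0,1)$, $W$ gives no mass to the line $x+x'=1$. Hence $(a,\beta)$
determines $\hat p$, and therefore $p$. \qed

\section{Identification of the cutting measure}\label{sec:nu}

\subsection{The index}

Let $\varrho(s)$ be the residue of $c(s,q)$ at $q=\alpha'$, that is
\[
\varrho(s)=\frac{a\,\Gamma(\alpha'+\beta)}{\Gamma(\beta)}\,
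\frac{s\,\Gamma(s+\beta)}{\Gamma(s+\alpha'+\beta)} .
\]

\begin{lem}\label{lem:index}
We have $\alpha=\alpha'$, and $\Phi=C'\varrho$ for some constant $C'>0$.
\end{lem}

\begin{proof}
With the notation of Proposition~\ref{prop:hang}, $L_{n+1}-L_n$ is the weight of
the reduced tree of one leaf in $\bT'$. That proposition and \eqref{eq:EZ} give
\begin{equation}\label{eq:pendant}
\E[(L_{n+1}-L_n)^k]=\E[L_1^k]\;c(n,1+k\alpha).
\end{equation}
Set $\delta(q)=\Phi(q+1)-\Phi(q)$ and $C_0=\Phi(1)/M(0,1+\alpha)$. The case $k=1$
says that $\delta(n)=C_0M(n,1+\alpha)$ for integers $n\geq1$. These numbers are
the limits, as $\theta\downarrow0$, of the moments of the measures
$\theta^{-1}x(1-x)\,\P(X_0\in dx)$ on $[0,1]$. So these measures converge weakly,
and the limit is identified. Integrating $(1-x^{q-1})/(1-x)$, we obtain for all
real $q\geq1$
\begin{equation}\label{eq:Phiint}
\Phi(q)=C_0\int\big(1-(1-y)^q\big)\,y^\alpha\,U(dy).
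\end{equation}
In particular $\delta(q)=C_0M(q,1+\alpha)$.

We now take $k=2$ in \eqref{eq:pendant}. By \eqref{eq:Phi},
$\E[L_n^2]=\Phi(n)\Phi(n+\alpha)$ and
$\E[L_nL_{n+1}]=\Phi(n)\Phi(n+1+\alpha)$. Thus, for some constant $C_1$,
\begin{equation}\label{eq:second}
\Phi(n+1+\alpha)\,\delta(n)-\Phi(n)\,\delta(n+\alpha)=C_1M(n,1+2\alpha).
\end{equation}
If $\alpha=1$, the left side is at least $\Phi(n)(\delta(n)-\delta(n+1))$, which
is of order $n^{-2}\log n$. The right side is of order $n^{-2}$. So
$\alpha\neq1$.

By analytic continuation in $\alpha$, \eqref{eq:Phiint} becomes
$\Phi(q)=C_0(M(0,\alpha)-M(q,\alpha))$, where
$M(q,\alpha)=\Gamma(\alpha-1)N^{\beta,\kappa}(q,\alpha)$. We insert this in
\eqref{eq:second}, and we use \eqref{eq:witt} for $N^{\beta,\kappa}$ with
$(k,k')=(\alpha,1+\alpha)$. For some constant $C_2$,
\[
M(0,\alpha)\big[M(n,1+\alpha)-M(n+\alpha,1+\alpha)\big]=C_2M(n,1+2\alpha).
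\]
The bracket is of order $n^{-1-\alpha}$, and $M(n,1+2\alpha)$ is of order
$n^{-2\alpha}$. As $\alpha\neq1$, we must have $M(0,\alpha)=0$. By
\eqref{eq:model} this means $\beta+\kappa(\alpha-1)=0$, that is
$\alpha=\alpha'$. Finally $\Phi=-C_0M(\cdot,\alpha)$ is proportional to
$\varrho$.
\end{proof}

\subsection{The weights are functions of the masses}

\begin{lem}\label{lem:div}
Formula \eqref{eq:diversity} holds, with the constant $C'$ of
Lemma~\ref{lem:index}.
\end{lem}

\begin{proof}
Let $|B|=n$ and $|A|=k$. On the event $A\hang B$, the weight $L_{A\cup B}$ is the
sum of $L_B$ and of the weight of the reduced tree of $A$ in its component.
Lemma~\ref{lem:root}, Proposition~\ref{prop:hang} and \eqref{eq:brace} therefore
give, for integers $q=k\geq1$,
\begin{align*}
\E[L_nZ_q]&=c(n,q)\,\Phi(n+q)-c(n,q+\alpha)\,\Phi(q),\\
\E[Z_q^2]&=c(n,2q)+c(n+q,q)\,c(n,q)-c(n,2q)\,c(q,q).
\end{align*}
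The left sides are Mellin transforms of positive measures on $(0,1]$. Write
$\Phi=C'\varrho$ in the right sides. On $\{\mathrm{Re}\,q\geq1\}$, Stirling's
formula gives $c(n,q)=O(|q|^{-1})$ and $\varrho(q)=O(|q|^{1-\alpha})$. It also
shows that $c(n+q,q)$ and $c(q,q)$ are $O(|q|^{\beta-1/2})$, where
$\beta\leq1/2$. So the right sides are bounded there. They have no singularity on
$(\alpha,\infty)$, and by Lemma~\ref{lem:mellin} both identities hold for all
$q>\alpha$. As $q\downarrow\alpha$, we get
\[
(q-\alpha)\,\E[L_nZ_q]\to C'\varrho(n)\varrho(n+\alpha),\qquad
(q-\alpha)^2\,\E[Z_q^2]\to\varrho(n)\varrho(n+\alpha).
\]
Since $\E[L_n^2]=C'^2\varrho(n)\varrho(n+\alpha)$, we conclude that
$L_n-C'(q-\alpha)Z_q$ tends to $0$ in $L^2$.
\end{proof}

\subsection{Proof of Theorem \ref{th:class}}

By the law of large numbers, the masses of the components of $T\setminus R_B$ are
functions of the shapes of the trees $R_m$, $m\geq1$. By
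Proposition~\ref{prop:shape} and Lemma~\ref{lem:div}, the joint law of the shapes
and of all the weights $L_B$ depends only on $(a,\beta,C')$.

These variables determine the reduced trees. Indeed, the closed arc from $\rho$
to the highest common ancestor of $v_i$ and $v_j$ has weight
$L_{\{i\}}+L_{\{j\}}-L_{\{i,j\}}$. By (H2), the weight of $\lb\rho,z\lb$ is the
supremum of these weights over the nodes strictly below $z$. Hence the law of
$\bT$ depends only on $(a,\beta,C')$.

Set $\gamma=\beta/\alpha$. By Lemmas~\ref{lem:integer} and \ref{lem:index}, we
have $\gamma\in(0,1]$ and $\alpha=1-a\beta=1/(1+a\gamma)$. By
Corollary~\ref{cor:ss}, $\bT_{a,\gamma}$ is also $\alpha$-fragmenting. The above
analysis therefore applies to it, with some parameters
$(\tilde a,\tilde\beta)$. Lemma~\ref{lem:index} and \eqref{eq:ELn} give two
expressions for its ratio $\E[L_2]/\E[L_1]$, namely
\[
\frac{2(1+\tilde\beta)}{1+\alpha+\tilde\beta}=\frac{2(1+\beta)}{1+\alpha+\beta}.
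\]
So $\tilde\beta=\beta$, and $\tilde a=(1-\alpha)/\beta=a$. After its cutting
measure is multiplied by a suitable constant, $\bT_{a,\gamma}$ has the same three
parameters as $\bT$, and hence the same law.

Finally, by \eqref{eq:ELn}, the sequence $(\E[L_n])$ determines $\alpha$, $\beta$
and the constant factor. This proves uniqueness. \qed

\end{document}
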